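\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmLin}{Theorem \ref{linear}}
\newtheorem*{thmMain}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Out}[1]{\mathrm{Out}(F_{#1})}
\newcommand{\SOut}[1]{\mathrm{SOut}(F_{#1})}
\newcommand{\Aut}[1]{\mathrm{Aut}(F_{#1})}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\title{Elements of order four and low-dimensional\\ representations of $\Out{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
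\maketitle

\begin{abstract}
We give a short proof of Kielak's theorem that every homomorphism $\Out3\to\Out5$ has finite image; the image has in fact at most two elements. A single application of the Lefschetz formula, to an automorphism of order four, replaces the classification of group actions on small graphs. We also correct the companion theorem on linear representations: in characteristic other than $2$, the least dimension of a representation of $\Out3$ that does not factor through $\GL_3(\Z)$ is six, and not seven.
\end{abstract}

\section{Introduction}

Homomorphisms $\Out n\to\Out m$ with infinite image are scarce when $m$ differs from $n$ and is not much larger. Results of this kind are due to Bridson--Vogtmann~\cite{bv2003,bv2012} and Kielak~\cite{kielak2013}, but for $m>n$ they require $n\geqslant6$. The group $\Out3$ does not embed into $\Out4$, by Khramtsov~\cite{khramtsov1990}, and does embed into $\Out{55}$, by Bogopolski--Puga~\cite{bp}.

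Kielak~\cite{kielak} states two theorems about $\Out3$. The first says that its linear representations of dimension at most six, in characteristic other than $2$ or $3$, factor through the natural map $\pi\colon\Out3\to\GL_3(\Z)$. This statement is false in dimension six, and we prove the following in its place. Here $V_r$ denotes the sum of the joint eigenspaces of the three inversions of basis elements on which exactly $r$ of them act as $-1$.

\begin{thmLin}
Let $\K$ be a field of characteristic other than $2$.
\begin{enumerate}
\item A $\K$-linear representation $V$ of $\Out3$ of dimension at most six factors through $\pi$, except possibly when $\dim V_1=\dim V_2=3$. In particular it does so whenever $\dim V\leqslant5$.
\item There is a six-dimensional $\K$-linear representation of $\Out3$ that does not factor through $\pi$.
\end{enumerate}
\end{thmLin}

Thus the seven-dimensional example of Turchin--Willwacher~\cite{tw} is not of minimal dimension. Our example is built from a known cocycle, the extended first Johnson homomorphism; see Kawazumi~\cite{kawazumi}, and Satoh~\cite{satoh} for the corresponding cohomology group of $\Out n$ with $n\geqslant 5$. We are not aware of an earlier mention of the conflict with~\cite{kielak}.

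Kielak's second theorem, that homomorphisms $\Out3\to\Out5$ have finite image, is not affected. Our main purpose is to give a simpler proof of it.

\begin{thmMain}
For $n\in\{4,5\}$, the image of every homomorphism $\Out3\to\Out n$ has at most two elements.
\end{thmMain}

The proof in~\cite{kielak} determines the five-dimensional representations of $\Out3$ by a calculus of diagrams and the representation theory of $S_4$. It then examines twenty possible types of edge-transitive graphs for two subgroups of order $48$, and in a remaining case it uses the rigidity theorem of Bridson--Farb~\cite{bf}. We need none of these tools. From the linear theory we use only the eigenvalues of two elements of order four, which come from one direct calculation (Proposition~\ref{natural}). An Euler characteristic count (Lemma~\ref{four}) shows that the squares of both elements act trivially on homology modulo $2$. This is too much to ask, because the two squares differ by a conjugate of a Nielsen move.

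The plan of studying homology first and then realising torsion on a graph is that of~\cite{kielak2013,kielak}, building on~\cite{bv2003,bv2012}. The decomposition into the spaces $V_r$ is also taken from~\cite{kielak2013,kielak}, and Steps 2 and 3 of Proposition~\ref{natural} condense ideas from~\cite[Lemmas 3.12 and 3.13]{kielak}. A finite cyclic subgroup that does not lift to $\Aut n$ serves as an obstruction, in a different problem, in~\cite[Section 4]{bv2012}. No result of these papers is assumed below.

\section{Notation and preliminaries}

Let $F_3$ be free on $a_1,a_2,a_3$. Automorphisms are composed as functions. Throughout, $\{i,j,k\}=\{1,2,3\}$.

\begin{dfn}
We define the following elements of $\Out3$; generators that are not mentioned are fixed.
\[
\epsilon_i\colon a_i\mapsto a_i^{-1},\qquad
\sigma_{ij}\colon a_i\leftrightarrow a_j,\qquad
\rho_{ij}\colon a_i\mapsto a_ia_j,\qquad
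\lambda_{ij}\colon a_i\mapsto a_ja_i .
\]
Put $\Delta=\epsilon_1\epsilon_2\epsilon_3$ and $u=\rho_{21}\rho_{31}$, and let $S_3$ be the group generated by the $\sigma_{ij}$.
\end{dfn}

By Nielsen's theorem the $\rho_{ij}$ and $\epsilon_i$ generate $\Out3$, and the $\rho_{ij}$ and $\lambda_{ij}$ generate the index two subgroup $\SOut3=\pi^{-1}(\SL_3(\Z))$. Evaluation on the generators gives the following relations.
\begin{gather}
\epsilon_3\rho_{21}\epsilon_3=\rho_{21},\qquad
\epsilon_1\rho_{21}\epsilon_1=\rho_{21}^{-1},\qquad
\Delta\rho_{21}\Delta=\lambda_{21}, \tag{R1}\label{R1}\\
\rho_{21}\rho_{31}=\rho_{31}\rho_{21},\qquad
\rho_{21}\lambda_{23}=\lambda_{23}\rho_{21}, \tag{R2}\label{R2}\\
\rho_{21}\epsilon_1\lambda_{12}=\lambda_{12}\sigma_{12}, \tag{R3}\label{R3}\\
\rho_{31}\rho_{23}=\rho_{23}u, \tag{R4}\label{R4}\\
u=\lambda_{21}\lambda_{31}=\Delta u\Delta. \tag{R5}\label{R5}
\end{gather}
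The first four hold in $\Aut3$, and the last holds there up to conjugation by $a_1$. Conjugation by $S_3$ permutes the indices, so we may use every relation with its indices permuted.

We quote three classical facts.

\begin{thm}\label{classical}
\begin{enumerate}
\item \textup{(Magnus~\cite{magnus})} The elements $\rho_{ij}\lambda_{ij}^{-1}$ normally generate $\ker\pi$.
\item \textup{(Mennicke~\cite{mennicke})} The squares of the elementary matrices normally generate the kernel of $\SL_3(\Z)\to\SL_3(\Z/2)$.
\item \textup{(Baumslag--Taylor~\cite{bt})} The kernel of $\Out n\to\GL_n(\Z)$ is torsion-free.
\end{enumerate}
\end{thm}

The next observation is standard; compare~\cite{bv2003}.

\begin{lem}\label{degenerate}
Let $\phi\colon\Out3\to G$ be a homomorphism with $\phi(\epsilon_1\epsilon_2)=1$. Then $\phi$ factors through $\pi$, and its restriction to $\SOut3$ factors through $\SL_3(\Z/2)$.
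\end{lem}
\begin{proof}
Conjugating by $S_3$, we see that $\epsilon_1,\epsilon_2,\epsilon_3$, and hence $\Delta$, have the same image. So \eqref{R1} gives $\phi(\rho_{ij})=\phi(\rho_{ij})^{-1}=\phi(\lambda_{ij})$. Apply the first two parts of Theorem~\ref{classical}.
\end{proof}

\section{Linear representations in dimensions up to six}

In this section all representations are finite-dimensional, over a field $\K$ of characteristic other than $2$.

\begin{dfn}
Let $V$ be a representation of $\Out3$. For $I\subseteq\{1,2,3\}$ let $E_I$ be the subspace on which $\epsilon_i$ acts as $-1$ for $i\in I$ and as $1$ for $i\notin I$. Write $E_i=E_{\{i\}}$ and $V_r=\bigoplus_{|I|=r}E_I$.
\end{dfn}

We have $V=V_0\oplus V_1\oplus V_2\oplus V_3$, and $\Delta$ acts on $V_r$ as $(-1)^r$. Since $S_3$ permutes the spaces $E_I$, the dimensions of $V_1$ and $V_2$ are multiples of $3$. Both vanish exactly when $\epsilon_1\epsilon_2$ acts trivially. Tensoring with the character $\det\circ\pi$, which we call \emph{twisting}, exchanges $V_r$ with $V_{3-r}$ and does not change the action of $\SOut3$.

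\begin{lem}\label{small}
If $\dim V\leqslant2$ then $\SOut3$ acts trivially on $V$.
\end{lem}
\begin{proof}
Here $V_1=V_2=0$, so $\rho_{21}^2$ acts trivially by Lemma~\ref{degenerate}. By \eqref{R4} the determinant of $\rho_{21}$ is $1$. Hence $\rho_{21}$ and all its conjugates act as one scalar, and \eqref{R4} shows that this scalar is $1$.
\end{proof}

\begin{prop}\label{natural}
Suppose that $\dim V_1=3$, $V_2=0$ and $\dim V_3\leqslant2$. After possibly replacing $V$ by its dual, there are non-zero vectors $e_i\in E_i$ and a submodule $W\leqslant V_3$ such that
\[
\rho_{ij}e_i\equiv e_i+e_j,\qquad \rho_{ij}e_j\equiv e_j,\qquad \rho_{ij}e_k\equiv e_k \pmod W .
\]
Thus $V_1\oplus W$ is a submodule, and $(V_1\oplus W)/W\cong H_1(F_3,\K)$.
\end{prop}

\begin{proof}
Choose $e_1$ spanning $E_1$, and let $e_2\in E_2$ and $e_3\in E_3$ be its images under the $3$-cycles in $S_3$. Since $\sigma_{23}e_1=\pm e_1$, each element of $S_3$ permutes the $e_i$ up to a common sign.

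\step{1} We write down the action of $\rho_{ij}$ on $V_1$.
\medskip

By \eqref{R1}, $\rho_{ij}$ preserves the two eigenspaces of $\epsilon_k$, namely
\[
V_0\oplus E_i\oplus E_j\qquad\text{and}\qquad E_k\oplus V_3 .
\]
We use this constantly. On the second space $\Delta=-1$, and so $\rho_{ij}=\lambda_{ij}$ there. In particular $\rho_{31}$ and $\lambda_{31}$ restrict to the same automorphism of $E_2\oplus V_3$. Now \eqref{R5} gives $\rho_{21}e_2=\lambda_{21}e_2=-\Delta\rho_{21}e_2$, so $\rho_{21}e_2$ has no component in $V_0$. By symmetry there are scalars $\alpha,\beta,\gamma,\delta,\mu$, independent of the indices, with
\[
\rho_{ij}e_i=\alpha e_i+\beta e_j,\qquad
\rho_{ij}e_j=\gamma e_i+\delta e_j+v_{ij},\qquad
\rho_{ij}e_k=\mu e_k+w_{ij},
\]
where $v_{ij}\in V_0$ and $w_{ij}\in V_3$. The same formulae, with $-v_{ij}$ in place of $v_{ij}$, describe $\lambda_{ij}$.

Evaluating the two relations \eqref{R2} at $e_2$ gives
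\begin{align*}
\mu(\alpha e_2+\beta e_1)+\rho_{21}w_{31}&=\alpha(\mu e_2+w_{31})+\beta(\gamma e_3+\delta e_1+v_{31}),\\
\alpha(\alpha e_2+\beta e_1)+\beta(\mu e_3+w_{21})&=\alpha(\alpha e_2+\beta e_3)+\beta(\mu e_1+w_{23}).
\end{align*}
Comparing components, we find that
\begin{gather}
\rho_{21}w_{31}=\alpha w_{31}+\beta\gamma e_3, \label{one}\\
\text{if $\beta\neq0$ then}\quad \alpha=\delta=\mu,\quad v_{ij}=0,\quad w_{ij}=w_{ik}. \label{two}
\end{gather}

\step{2} At least one of $\beta$ and $\gamma$ is zero.
\medskip

Suppose not. The $V_3$-component of $\rho_{21}\rho_{31}e_1=\rho_{31}\rho_{21}e_1$ reads $\gamma w_{21}=\gamma w_{31}$. Together with \eqref{two}, this shows that all six vectors $w_{ij}$ are equal. So $\lambda_{12}e_3=\rho_{21}e_3$, and \eqref{R3} gives
\[
\pm(\mu e_3+w_{12})=\lambda_{12}\sigma_{12}e_3=\rho_{21}\epsilon_1\rho_{21}e_3=e_3 .
\]
Hence every $w_{ij}$ is zero, and then $\beta\gamma=0$ by \eqref{one}.

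\step{3} At least one of $\beta$ and $\gamma$ is non-zero.
\medskip

Suppose not. Evaluating \eqref{R3} at $e_1$ gives $-\alpha(\delta e_1+v_{21})=\pm(\delta e_2-v_{12})$. So $\delta=0$ and $v_{ij}=\rho_{ij}e_j\neq0$. The vector $ue_1=\rho_{21}v_{31}=\rho_{31}v_{21}$ is fixed by $\epsilon_3$ and $\epsilon_2$, and is negated by $\Delta$ because of \eqref{R5}. It therefore lies in $E_1$. By \eqref{R4}, the vector $\rho_{23}e_1=\mu e_1+w_{23}$ is then an eigenvector of $\rho_{31}$. Its image under $\rho_{31}$ has $V_0$-component $\mu v_{31}$, so $\mu=0$ and $w_{ij}=\rho_{ij}e_k\neq0$.

We now have three eigenvectors of $\rho_{21}$: the vector $w_{32}$, by the last paragraph with $2$ and $3$ exchanged; the vector $w_{31}$, by \eqref{one}; and the vector $w_{12}$, by \eqref{R3} evaluated at $e_3$. They do not span $V_3$, since $\rho_{21}e_3\in V_3$ prevents $V_3$ from being $\rho_{21}$-invariant. As $\dim V_3\leqslant2$, the vectors $w_{32}$ and $w_{12}$ are proportional, and by symmetry so are $w_{31}$ and $w_{21}$. Hence $w_{21}=\rho_{21}e_3$ is an eigenvector of $\rho_{21}$. This is absurd, because $e_3\notin V_3$.

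\step{4} We determine the scalars and construct $W$.
\medskip

Since $\rho_{ij}^{-1}=\epsilon_j\rho_{ij}\epsilon_j$, passing to the dual replaces $(\beta,\gamma)$ by $(-\gamma,-\beta)$. So we may assume that $\beta\neq0$ and $\gamma=0$. Then \eqref{two} applies. In particular $\rho_{ij}e_j=\mu e_j$, so $\mu\neq0$, and we may write $w_i=w_{ij}=w_{ik}$. The $E_1$-component of \eqref{R4} at $e_1$ gives $\mu^2=\mu^3$, whence $\alpha=\delta=\mu=1$.

Now $\rho_{21}$ fixes $w_3$ by \eqref{one}, and it fixes $w_2$ because
\[
e_3=\rho_{21}\epsilon_1\rho_{21}e_3=\rho_{21}(e_3-w_2)=e_3+w_2-\rho_{21}w_2 .
\]
Let $W\leqslant V_3$ be the span of $w_1,w_2,w_3$. As $\dim W\leqslant2$ and $S_3$ permutes these vectors up to sign, any two of them span $W$. So every $\rho_{ij}$ fixes $W$ pointwise, and $W$ is a submodule. Finally, \eqref{R4} at $e_2$ reads
\[
e_2+\beta e_3+\beta^2e_1\equiv e_2+\beta e_3+\beta e_1\pmod W,
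\]
and so $\beta=1$.
\end{proof}

This is all the linear algebra that Theorem~\ref{main} requires. The rest of this section is not used in Section~\ref{graphs}.

\begin{thm}\label{linear}
Let $\K$ be a field of characteristic other than $2$.
\begin{enumerate}
\item A $\K$-linear representation $V$ of $\Out3$ of dimension at most six factors through $\pi$, except possibly when $\dim V_1=\dim V_2=3$. In particular it does so whenever $\dim V\leqslant5$.
\item There is a six-dimensional $\K$-linear representation of $\Out3$ that does not factor through $\pi$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma~\ref{degenerate} and twisting, we may assume that $V_1\neq0$ and $V_2=0$. It suffices to show that the eigenspaces $V_0$ and $V_1\oplus V_3$ of $\Delta$ are submodules, for then $\rho_{ij}$ and $\lambda_{ij}$ act alike and Theorem~\ref{classical}(1) applies. This is clear if $V_0=0$. Otherwise $\dim V_1=3$ and $\dim V_3\leqslant2$, so after possibly dualising we have the conclusion of Proposition~\ref{natural}. In particular $V_1\oplus V_3$ is a submodule.

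Fix $v\in V_0$ and write $\rho_{ij}v\in s_{ij}e_i+t_{ij}e_j+V_0$. The vector $uv=\rho_{31}\rho_{21}v$ has $E_2$-component $s_{21}e_2$, and $u$ preserves $V_0$ by \eqref{R5}. So $s_{21}=0$, and likewise every $s_{ij}=0$. Hence $\rho_{23}^{-1}v=\epsilon_3\rho_{23}v\in-t_{23}e_3+V_0$, and by \eqref{R4}
\[
\rho_{31}v=\rho_{23}u\rho_{23}^{-1}v\in\rho_{23}\big({-t_{23}}(e_3+e_1)+V_0+W\big).
\]
The $E_1$-components give $t_{31}=-t_{23}$. Permuting the indices cyclically, we get $t_{31}=-t_{23}=t_{12}=-t_{31}$. So $t_{31}=0$, likewise every $t_{ij}=0$, and $V_0$ is a submodule.

\medskip
(2) Let $H=H_1(F_3,\K)$, with its natural basis $e_1,e_2,e_3$. The six-dimensional space $L=H\oplus\Lambda^2H$ is a group under
\[
(x,\omega)(y,\eta)=(x+y,\ \omega+\eta+x\wedge y).
\]
Put $M=\mathrm{Hom}(H,\Lambda^2H)$. The group $P=M\rtimes\GL(H)$ acts on $L$ faithfully, linearly and by group automorphisms: $\GL(H)$ acts in the natural way, and $B\in M$ acts by $(x,\omega)\mapsto(x,\omega+Bx)$.

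Define a homomorphism $\iota\colon F_3\to L$ by $\iota(a_i)=(e_i,0)$. For each $\psi\in\Aut3$ there is exactly one $\hat\psi\in P$ with $\hat\psi\iota=\iota\psi$, since this equation just prescribes the images of the $(e_i,0)$. By uniqueness $\psi\mapsto\hat\psi$ is a homomorphism. Conjugation by $(y,\eta)$ in $L$ is the element $x\mapsto2y\wedge x$ of $M$, so inner automorphisms are sent to elements of this form.

Identify $M$ with the space of bilinear maps $H\times H\to\Lambda^3H$, by sending $B$ to $(x,z)\mapsto Bx\wedge z$. Let $s\colon M\to M$ add to each bilinear map its transpose. Since $s$ is linear and $\GL(H)$-equivariant, $(B,A)\mapsto(sB,A)$ is an endomorphism of $P$. It kills the alternating maps $(x,z)\mapsto2y\wedge x\wedge z$. Composing it with $\psi\mapsto\hat\psi$ therefore gives a representation of $\Out3$ on $L$.

The automorphism $\psi\colon a_2\mapsto a_1a_2a_1^{-1}$ represents an element of $\ker\pi$. Here $\hat\psi=B\in M$, with $Be_2=2e_1\wedge e_2$ and $Be_1=Be_3=0$. So $sB$ takes the value $2e_1\wedge e_2\wedge e_3\neq0$ at $(e_2,e_3)$, and $\psi$ acts non-trivially.
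\end{proof}

\begin{rmk}
In this representation $\Lambda^2H$ is a submodule with its usual action, the $\epsilon_i$ and $\sigma_{ij}$ act on $H$ as usual, and
\[
\rho_{ij}e_i=e_i+e_j+e_i\wedge e_j,\qquad \rho_{ij}e_j=e_j,\qquad \rho_{ij}e_k=e_k-e_k\wedge e_j .
\]
For $\lambda_{ij}$ the two exterior products change sign. Thus $V_1=H$ is not a submodule, contrary to~\cite[Lemma 3.14]{kielak}. The element $u=\rho_{21}\rho_{31}$ does preserve $V_1$, but only because the contributions of its two factors cancel.
\end{rmk}

\section{Graphs with an automorphism of order four}\label{graphs}

We use the realisation theorem, and only for cyclic groups.

\begin{thm}[Culler~\cite{culler}; Khramtsov~\cite{khramtsov1985}; Zimmermann~\cite{zimmermann}]\label{realisation}
Every finite subgroup of $\Out n$ is induced by an action of that subgroup on a finite connected graph $X$ with $\pi_1X\cong F_n$.
\end{thm}

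\begin{lem}\label{four}
Let $n\geqslant4$. Suppose that $f\in\Out n$ satisfies $f^4=1$ and has eigenvalues $\sqrt{-1},-\sqrt{-1},1,\dots,1$ on $H_1(F_n,\C)$. Then $f$ acts on $H_1(F_n,\Z/2)$ with order exactly two.
\end{lem}

\begin{proof}
Realise $\langle f\rangle$ on a graph $X$, subdivided so that no element inverts an edge. The fixed set $Y$ of $f$ is a subgraph, and the Lefschetz formula gives
\[
b_0(Y)-b_1(Y)=\chi(Y)=1-(n-2)<0 ,
\]
where $b_0$ and $b_1$ are the Betti numbers. So $Y$ is non-empty, and therefore $b_1(Y)\geqslant n-2$.

The quotient map $q\colon X\to X/\langle f\rangle$ embeds $Y$ as a subgraph. The first Betti number of $X/\langle f\rangle$ is the dimension of the $f$-invariant part of $H_1(X,\Q)$, which is $n-2$. The integral first homology of a subgraph is a direct summand of that of the whole graph, so the composition
\[
H_1(Y,\Z)\longrightarrow H_1(X,\Z)\xrightarrow{\ q_*\ }H_1(X/\langle f\rangle,\Z)
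\]
is an isomorphism. We obtain an $f$-invariant splitting
\[
H_1(X,\Z)=H_1(Y,\Z)\oplus\ker q_* .
\]
On the first summand $f$ is the identity. The second has rank two and carries the eigenvalues $\pm\sqrt{-1}$, so $f^2=-1$ there. Hence $f^2$ is the identity modulo $2$, but not modulo $4$. The latter shows that $f$ is not the identity modulo $2$, since $(1+2A)^2\equiv1\pmod 4$ for every integral matrix $A$.
\end{proof}

\begin{thm}\label{main}
For $n\in\{4,5\}$, the image of every homomorphism $\Out3\to\Out n$ has at most two elements.
\end{thm}

\begin{proof}
Let $\phi$ be such a homomorphism, and suppose first that $\phi(\epsilon_1\epsilon_2)=1$. By Lemma~\ref{degenerate}, $\phi(\SOut3)$ is a quotient of $\SL_3(\Z/2)$, the simple group of order $168$. There is no element of order $7$ in $\GL_n(\Z)$ for $n<6$, and hence none in $\Out n$ by Theorem~\ref{classical}(3). So $\phi(\SOut3)$ is trivial, as required.

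Now suppose, for a contradiction, that $\phi(\epsilon_1\epsilon_2)\neq1$. Consider the following two elements of $\SOut3$:
\[
h\colon(a_1,a_2,a_3)\mapsto(a_1,\,a_3,\,a_2^{-1}),\qquad
g\colon(a_1,a_2,a_3)\mapsto(a_1,\,a_3,\,a_2^{-1}a_1).
\]
Both have eigenvalues $\sqrt{-1},-\sqrt{-1},1$ on $H_1(F_3,\C)$. For $i=2,3$ we have $h^2(a_i)=a_i^{-1}$ and $g^2(a_i)=a_i^{-1}a_1$, and so $g^4(a_i)=a_1^{-1}a_ia_1$. Thus in $\Out3$
\[
h^4=g^4=1\qquad\text{and}\qquad g^2=h^2u .
\]

Let $\Out3$ act on $V=H_1(F_n,\C)$ through $\phi$. By Theorem~\ref{classical}(3) the involution $\epsilon_1\epsilon_2$ acts non-trivially. As $n\leqslant5$, one of $V_1$ and $V_2$ has dimension three and the other is zero, so Proposition~\ref{natural} applies after twisting if necessary. The modules $W$ and $V/(V_1\oplus W)$ that it provides have dimension at most two, and $\SOut3$ acts trivially on them by Lemma~\ref{small}. Therefore $g$ and $h$ both have eigenvalues $\sqrt{-1},-\sqrt{-1},1,\dots,1$ on $V$. Neither twisting nor dualising affects this conclusion.

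By Lemma~\ref{four}, both $g$ and $h$ act on $H_1(F_n,\Z/2)$ with order exactly two. So $u=h^{-2}g^2$ acts trivially there. But $u$ is conjugate to $\rho_{31}$ by \eqref{R4}, and hence to every $\rho_{ij}$ and $\lambda_{ij}$. Thus the whole of $\SOut3$, including $h$, acts trivially on $H_1(F_n,\Z/2)$. This is a contradiction.
\end{proof}

\end{document}
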